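# On Zippin's theorem for the space of compact operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oikhberg and Rosenthal proved that the space $\mathbf K$ of compact operators has the Complete Separable Complementation Property (CSCP), a non-commutative form of Sobczyk's theorem. We determine where the converse, the analogue of Zippin's theorem, holds. A subspace of a type I $C^*$-algebra has the CSCP if and only if it is completely isomorphic to a completely complemented subspace of $\mathbf K$. Every $C^*$-algebra which is not of type I contains continuum many mutually non-embeddable spaces with the CSCP, none of which completely embeds in $\mathbf K$. This answers Rosenthal's embedding question in the negative. We also prove, for subspaces of type I algebras, the conjecture of Oikhberg and Rosenthal that the Complete Separable Extension Property implies finite matrix type.

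## Contents

Introduction
§1. A summability principle for spaces with the CSCP
§2. Subspaces of type I $C^*$-algebras
§3. Spaces with the CSCP which do not embed in $\mathbf K$
References

## Introduction

Sobczyk [S] proved that $c_0$ is complemented in every separable Banach space containing it. Zippin [Z] proved that, up to isomorphism, no other infinite-dimensional separable Banach space has this property.

Rosenthal [Ro1] proposed two operator space versions of the property. A separable operator space $Z$ has the *Complete Separable Extension Property* (CSEP) if, for all separable $X\subset Y$, every completely bounded map $T:X\to Z$ has a completely bounded extension to $Y$. It has the *Complete Separable Complementation Property* (CSCP) if it is locally reflexive and such an extension exists whenever $Y$ is locally reflexive and $T$ is a complete isomorphism onto $Z$.

By a result of Kirchberg, $\mathbf K$ fails the CSEP (see [OR, §4]). Rosenthal showed that $\mathbf K_0=(\bigoplus M_n)_{c_0}$ has the CSCP, and Oikhberg and Rosenthal [OR] showed that $\mathbf K$ has it. The question corresponding to Zippin's theorem, raised by Rosenthal (see [Ro1], [Ro2]), is whether *every space with the CSCP completely embeds in $\mathbf K$*. Our answer is the following.

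**Main Theorem.** *A $C^*$-algebra is of type I if and only if each of its subspaces with the CSCP is completely isomorphic to a completely complemented subspace of $\mathbf K$.*

The type I condition is invisible in the classical theory, where every space embeds in a commutative $C^*$-algebra.

The positive half occupies Sections 1 and 2. In Section 1 we show that the CSCP bounds the total failure of weak convergence along the branches of a weak\*-continuous tree of matricial functionals. The obstruction behind this is the one in Amir's work on spaces of continuous functions [Am] (see also [CCKY]). Trees are used in a similar way in the theory of subspaces of $c_0$ [GKL], and our disjointification is in the spirit of Pfitzner's theorem [Pf].

In Section 2 we deduce, for $Z$ with the CSCP in a type I algebra, that $Z^*$ is separable. Next we show that $Z^*$ is completely complemented in the trace class $C_1$, an analogue of the Lewis–Stegall theorem [LS]. Finally we embed $Z$ in $\mathbf K$ (Theorem 2.1). As an application, the conjecture in [OR, §4] holds inside type I algebras (Corollary 2.5). It remains open in general.

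The negative half is Theorem 3.1. The spaces constructed there are Banach isomorphic to $\mathbf K_0$, and they have the extension property for *exactly the same* pairs $X\subset Y$ as $\mathbf K_0$. So the converse cannot be rescued by changing the class of pairs. The building blocks are random completely positive maps which are close to a state in norm but not in cb-norm. These are the "forgetful channels" of quantum information theory [HW].

For operator spaces we refer to [Pi], and for nuclearity to [BO]. A map and its matrix amplifications are denoted by the same letter, $Ba(X)$ is the unit ball of $X$, and $H=\ell^2$. *Strong* and *strong\** refer to the $\sigma$-strong and $\sigma$-strong\* topologies of a von Neumann algebra. We use the following known facts.

**Fact A** (see [BO], [Pi]). Type I algebras and AF algebras are nuclear. A nuclear $C^*$-algebra has the completely positive approximation property and an injective bidual. Its subspaces are 1-locally reflexive, and its finite-dimensional subspaces are 2-completely isomorphic to subspaces of matrix algebras.

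**Fact B** ([Ro1]; [OR, Theorem 1.4, the remarks after it, and Theorem 2.2]). Let $X\subset Y$, with $Y$ separable and locally reflexive and $X^{**}$ isomorphically injective. Then every completely bounded map from $X$ to $\mathbf K_0$ or to $\mathbf K$ has a completely bounded extension to $Y$.

By Fact B, completely complemented subspaces of $\mathbf K$ have the CSCP.

## Section 1. A summability principle for spaces with the CSCP

To state the main result of this section we need some terminology. A *tree* is a non-empty set of finite sequences of integers, closed under initial segments and without infinite branches, in which every node is either a leaf or has infinitely many (immediate) successors. A *forest* is a countable disjoint union of trees. We write $s\preceq r$ if $r$ extends $s$. To *prune* a forest is to keep all its roots and, for each non-leaf kept, infinitely many of its successors. Two principles will be used repeatedly.

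**(P1)** Suppose each leaf $t$ carries a point $x_t$ of a compact metric space. After pruning, we may define $x_s$ for every non-leaf $s$ as the limit of $x_r$ over the successors $r$ of $s$.

**(P2)** Given in addition an open neighborhood $V_s$ of each $x_s$, we may prune so that $x_r\in V_s$ whenever $s\preceq r$.

(P1) follows by induction on the ordinal rank. For (P2), start at the roots and discard finitely many successors of each node. Further pruning does not change the limits.

Let $B$ be a separable unital nuclear $C^*$-algebra, and let $Z\subset B$ have the CSCP. Suppose we are given a forest with the following data.

- For each leaf $t$, an integer $m_t$ and a functional $f_t\in Ba(M_{m_t}(Z)^*)$.
- For each non-leaf $s$, a finite-dimensional subspace $G_s$ of a nuclear $C^*$-algebra, and elements $a_{s,t}\in Ba(M_{m_t}(G_s))$ for the leaves $t\succ s$.
- For each successor $r$ of $s$, a complete contraction $Q_r:G_s\to Z^{**}\subset B^{**}$. As $r$ runs through the successors of $s$, these maps converge pointwise strong\* to a map $Q^s$.

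For $u:G_s\to Z$ and a leaf $t\succ s$, put $\Lambda^s_t(u)=f_t(ua_{s,t})$. Assume that the iterated weak\* limits $\Lambda^s_r$ exist for all $r\succeq s$, as in (P1). Each $\Lambda^s_r$ belongs to $G_s\otimes Z^*$, so it acts weak\*-continuously on maps $G_s\to Z^{**}$. For a successor $r$ of $s$, put
$$\delta_r=(\Lambda^s_r-\Lambda^s_s)(Q_r),$$
and put $\delta_r=0$ for roots.

**Theorem 1.1.** *The forest can be pruned so that $\sup_t\sum_{r\preceq t}|\delta_r|<\infty$, the supremum being taken over the leaves.*

The CSCP is used through a projection from $B$ onto $Z$ and through the following lemma.

**Lemma 1.2.** *Let $G_1,G_2,\dots$ be finite-dimensional subspaces of nuclear $C^*$-algebras, and let $X_N=(G_1\oplus\dots\oplus G_N)_\infty$. Let $y:\bigcup X_N\to Z^{**}$ be linear. Suppose there are maps $y_N:X_N\to Z^{**}$ with $\sup\|y_N\|_{cb}<\infty$ and $(y-y_N)X_N\subset Z$. Then there is a completely bounded $\tilde y:\bigcup X_N\to Z^{**}$ such that $\tilde y-y$ takes values in $Z$.*

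*Proof.* The space $X=(\bigoplus G_i)_{c_0}$ is locally reflexive by Fact A, and $y$ induces a completely bounded map $\bar y:X\to Z^{**}/Z$. Put
$$Y=\{(w,x)\in Z^{**}\oplus_\infty X:\ w+Z=\bar yx\}.$$
The coordinate map $q:Y\to X$ is onto, with kernel $Z$. In particular $Y$ is separable.

We check that $Y$ is locally reflexive. Compose the coordinate projection $X\to X_N$ with $x\mapsto(y_Nx,x)$. This gives uniformly completely bounded maps $s_N:X\to Y$. Let $s:X^{**}\to Y^{**}$ be the weak\*-continuous extension of a point-weak\* cluster point of $(s_N)$. Then $q^{**}s=I$, so $I-sq^{**}$ maps $Y^{**}$ into $Z^{**}$.

Let $E\subset Y^{**}$ be finite-dimensional. Approximate $(I-sq^{**})|E$ weak\* by maps into $Z$, and $q^{**}|E$ by maps $v$ into $X$. Then approximate $sv$ by the maps $s_Nv$. Thus the inclusion of $E$ is a point-weak\* limit of maps into $Y$, with a cb bound independent of $E$.

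Hence there is a completely bounded projection $R:Y\to Z$. The element $\tilde yx=w-R(w,x)$ does not depend on the choice of $w$ with $(w,x)\in Y$. Taking $w=y_Nx$ gives both assertions. ∎

*Proof of Theorem 1.1.* Let $P:B\to Z$ be a completely bounded projection, and put $\lambda=\max(1,\|P\|_{cb})$. For a leaf $t$, write $f_t(Px)=\lambda\langle\pi(x)\xi,\eta\rangle$, where $\pi$ is a representation of $M_{m_t}(B)$ and $\|\xi\|,\|\eta\|\le1$. Define a positive functional on $B$ by
$$\varphi_t(b)=\langle\pi(1\otimes b)\xi,\xi\rangle+\langle\pi(1\otimes b)\eta,\eta\rangle .$$
Use (P1) to define $\varphi_r$ for all nodes, and set $\|b\|_r=\varphi_r(b^*b)^{1/2}$. For $u:G_s\to B$, a contraction $\gamma\in B$ and $r\succeq s$, we have
$$|\Lambda^s_r(P(u-\gamma^*u\gamma))|\le2\lambda\|u\|_{cb}\|1-\gamma\|_r,\qquad|\Lambda^s_r(P(\gamma^*u\gamma))|\le\lambda\|u\|_{cb}\|\gamma\|_r. \tag{1}$$
Indeed, this is clear for leaves and passes to limits. After pruning, we may also assume that $\delta_r$ tends to a limit $\delta^s$ over the successors of each $s$.

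*Step 1. The inductive construction.* We list distinct nodes $r_1,r_2,\dots$. Each $r_n$ is either a root or a successor of $r_{p(n)}$, where $p(n)<n$. By the usual bookkeeping, every root is listed, and every listed non-leaf receives infinitely many successors. The listed nodes then form a pruned forest.

At stage $n$ we also choose a positive contraction $b_n\in B$. It determines contractions $c_n$ and $\gamma_{j,n}$ ($j\le n$) as follows. Always $\gamma_{n,n}=1$. If $r_n$ is a root, take $b_n=c_n=0$ and $\gamma_{j,n}=\gamma_{j,n-1}$ for $j<n$. Otherwise put $c_n=b_n\gamma_{p(n),n-1}$, and for $j<n$ put
$$\gamma'=(1-b_n^2)^{1/2}\gamma_{j,n-1},\qquad x=\gamma'c_n^*,\qquad\gamma_{j,n}=(1+16^nxx^*)^{-1}\gamma'.$$
In either case, for $j<n$,
$$\gamma_{j,n}^*\gamma_{j,n}\le\gamma_{j,n-1}^*(1-b_n^2)\gamma_{j,n-1},\qquad\|\gamma_{j,n}c_n^*\|\le4^{-n}. \tag{2}$$

At a non-root stage, write $i=p(n)$ and $s=r_i$. We choose $r_n$, $b_n$ and $u_n:G_s\to Z$ with $\|u_n\|_{cb}\le2$ so that
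$$\|c_n\|_{r_j}<2^{-n}\quad\text{and}\quad\|\gamma_{j,n}-\gamma_{j,n-1}\|_{r_j}<2^{-n}\qquad(j<n), \tag{3}$$
$$\|1-\gamma_{i,n-1}\|_{r_n}<2^{-i},\quad\text{and}\quad\|c_k\|_{r_n}<2^{-k}\ \text{ whenever }k<n\text{ and }\|c_k\|_s<2^{-k}, \tag{4}$$
$$|\delta_{r_n}-\delta^s|<2^{-n},\qquad|\Lambda^s_{r_n}(u_n)-\delta^s|<2^{-n},\qquad\|u_n-b_nu_nb_n\|_{cb}<2^{-n}. \tag{5}$$

To see that this is possible, note first that (3) holds whenever $b_n$ lies in a suitable strong neighborhood of $0$. This is because multiplication and the continuous functional calculus are strongly continuous on bounded sets.

Fix a basis $(e)$ of $G_s$. Given $u_n$, we take
$$b_n=a(a+\epsilon)^{-1},\qquad a=\sum_e\big(u_n(e)^*u_n(e)+u_n(e)u_n(e)^*\big).$$
Then $u_n(e)(1-b_n)$ and $(1-b_n)u_n(e)$ have norm at most $\sqrt\epsilon$. So the last condition in (5) holds for an $\epsilon>0$ depending only on $n$ and the basis. Since $b_n^2\le a/\epsilon$, condition (3) holds as soon as $u_n$ is sufficiently close to $0$ pointwise strong\*.

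By local reflexivity and convexity, complete contractions $G_s\to Z$ are point-strong\* dense among complete contractions $G_s\to Z^{**}$. We make three choices, in order.

1. Choose a complete contraction $R:G_s\to Z$ close to $Q^s$.
2. Choose $r=r_n$ so far out that $Q_r$ is close to $Q^s$, $\Lambda^s_r(R)$ is close to $\Lambda^s_s(R)$, $\delta_r$ is close to $\delta^s$, and (4) holds. The last is possible because $\varphi_r\to\varphi_s$, and the earlier instances of (3) give $\|1-\gamma_{i,n-1}\|_s<2^{-i}$.
3. Choose a complete contraction $R':G_s\to Z$ close to $Q_r$, with $\Lambda^s_r(R')$ close to $\Lambda^s_r(Q_r)$.

Then $u_n=R'-R$ is as close to $0$ as we wish, and $\Lambda^s_r(u_n)$ is as close as we wish to $\Lambda^s_r(Q_r)-\Lambda^s_s(Q_r)=\delta_r$. This completes the construction.

*Step 2. A local $c_0$-estimate.* Fix $N$, and let $I$ be the set of non-root stages $n>N$ with $p(n)\le N$. We claim that
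$$\Big\|\sum_{n\in I}c_n^*c_n\Big\|\le2. \tag{6}$$
For $j\le N<k$, telescoping the first inequality in (2) gives
$$\sum_{n>k,\ p(n)=j}c_n^*c_n\le\gamma_{j,k}^*\gamma_{j,k}.$$
By the second inequality in (2), the row $(c_kc_n^*)_{n\in I,\,n>k}$ has norm at most $\sqrt N\,4^{-k}$. The diagonal entries of the matrix $(c_kc_n^*)_{k,n\in I}$ are contractions. So its norm is at most $1+2\sqrt N\sum_{k>N}4^{-k}\le2$, which is (6).

Put $v_n=P(c_n^*u_nc_n)$. Choose signs $\theta_n$ so that both signs occur infinitely often among the successors of each listed non-leaf. For a non-leaf $r_i$, put $G_i=G_{r_i}$ and define
$$y|G_i=\sum_{p(n)=i}\theta_nv_n\qquad(\text{weak* sum in }Z^{**}).$$
For a leaf $r_i$ put $G_i=0$. Define $y_N$ on $X_N$ by keeping only the terms with $n>N$. By (6), the sums converge and $\|y_N\|_{cb}\le4\lambda$. Lemma 1.2 gives a completely bounded $\tilde y$ such that each $w_i=(\tilde y-y)|G_i$ takes values in $Z$.

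*Step 3. The final pruning.* For each non-leaf $s=r_i$, choose a sign $\theta$ with $|\theta\delta^s+\Lambda^s_s(w_i)|\ge|\delta^s|$. Keep only the successors $r_n$ of $s$ with $\theta_n=\theta$. By (P2) we may assume that, for all leaves $t\succeq r_n$,
$$|(\Lambda^s_t-\Lambda^s_s)(w_i)|<2^{-i},\qquad|(\Lambda^s_t-\Lambda^s_{r_n})(v_n)|<2^{-i}.$$
Also $|\Lambda^s_{r_n}(v_n)-\delta^s|\le6\lambda2^{-i}$, by (1), (4) and (5).

Now let $k\ne n$ satisfy $p(k)=i$. Then $\|c_k\|_{r_j}<2^{-k}$ for every node $r_j$ on the path from $s$ to $t$. For $j<k$ this is (3). For $j>k$ it follows from (4), by induction along the path. Hence $|\Lambda^s_t(v_k)|\le2\lambda2^{-k}$, by (1). Combining these estimates, we get
$$|\Lambda^s_t(\tilde y|G_i)|\ge|\delta^s|-10\lambda2^{-i}\ge|\delta_{r_n}|-11\lambda2^{-i}.$$
For suitable unimodular scalars $\zeta_s$, it follows that
$$\sum_{r\preceq t}|\delta_r|\le11\lambda+f_t\Big(\tilde y\Big(\bigoplus_{s\prec t}\zeta_sa_{s,t}\Big)\Big)\le11\lambda+\|\tilde y\|_{cb}.\qquad∎$$

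## Section 2. Subspaces of type I $C^*$-algebras

We now prove the positive half of the Main Theorem, in a more detailed form.

**Theorem 2.1.** *Let $Z$ have the CSCP. The following are equivalent.*

(a) *$Z$ is completely isomorphic to a completely complemented subspace of $\mathbf K$.*

(b) *$Z$ completely embeds in a type I $C^*$-algebra.*

(c) *$Z$ completely embeds in a separable nuclear $C^*$-algebra, and $Z^*$ is completely isomorphic to a completely complemented subspace of $C_1$.*

The proof consists of three lemmas. In all of them, $Z$ has the CSCP and lies in a separable unital nuclear $C^*$-algebra $B$, and $P:B\to Z$ is a projection with $\|P\|_{cb}\le\lambda$.

**Lemma 2.2.** *$Z^*$ is separable.*

*Proof.* Put $\mathcal S_0=Ba(Z^*)$. Let $\mathcal S_{i+1}$ consist of those $f\in\mathcal S_i$ for which there are $f_j\in\mathcal S_i$ and $y\in Ba(Z^{**})$ with $f_j\to f$ weak\* and $|y(f_j-f)|>1/2$ for all $j$.

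Let $\mathcal D$ be a countable weak\*-dense subset of $\mathcal S_i\setminus\mathcal S_{i+1}$. By the Hahn–Banach theorem, every point of $\mathcal S_i\setminus\mathcal S_{i+1}$ has distance at most $1/2$ from the span of $\mathcal D$. So if some $\mathcal S_k$ is empty, then $Ba(Z^*)$ lies within $1/2$ of a separable subspace, and $Z^*$ is separable.

Otherwise, for every $k$ we obtain a tree of functionals, all of whose branches have length $k$. Apply Theorem 1.1 to the union of these trees, with $m_t=1$, $G_s=\mathbb C$, $a_{s,t}=1$, and $Q_r(1)$ the element $y$ chosen at the predecessor of $r$. Then $|\delta_r|>1/2$ at every non-root, a contradiction. ∎

**Lemma 2.3.** *If $B$ is of type I, there are a complete contraction $\iota:Z\to B(H)$ and a weak\*-continuous completely bounded map $Q:B(H)\to Z^{**}$ with $Q\iota x=x$ for $x\in Z$.*

*Proof.* By Lemma 2.2, there is a representation $\pi$ of $B$ on $H$ in which all the functionals in $P^*Z^*$ are normal. Put $\mathcal N=\pi(B)''$ and $\iota=\pi|Z$. Then $P=\tilde P\pi$ for a normal map $\tilde P:\mathcal N\to Z^{**}$ with $\|\tilde P\|_{cb}\le\lambda$. It suffices to find a normal $\Psi:B(H)\to\mathcal N$ with $\|\Psi\|_{cb}\le\lambda$ and $\Psi\iota=\iota$, for then $Q=\tilde P\Psi$ works.

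The algebra $\mathcal N$ is a countable direct sum of algebras $L^\infty(\Omega,\mu)\bar\otimes B(H_0)$, with $\Omega$ standard and $H_0$ separable. We construct the component of $\Psi$ in one such summand. The corresponding component of $\pi$ is a direct integral of representations $\pi_\omega$ of $B$ on $H_0$ (see [T, Chapters IV and V]).

For each $\omega$, compose $\tilde P$ with the normal extension of $\pi_\omega|Z$ to $Z^{**}$. This is a normal map $\mathcal N\to B(H_0)$ of cb-norm at most $\lambda$. It therefore has the form $a\mapsto V^*(a\otimes1)W$ with $\|V\|\|W\|\le\lambda$, and this formula makes sense on all of $B(H)$. Thus there is a normal map $\Psi_\omega:B(H)\to B(H_0)$ with
$$\|\Psi_\omega\|_{cb}\le\lambda,\qquad\Psi_\omega(\iota x)=\pi_\omega(x)\quad(x\in Z). \tag{7}$$

Normal maps of cb-norm at most $\lambda$ are determined by their restrictions to $\mathbf K$. These restrictions form a compact metrizable space in the point-weak\* topology, and evaluation at any fixed element of $B(H)$ is a Borel function on this space. So (7) is a Borel condition on the pair $(\omega,\Psi_\omega)$. By the Jankov–von Neumann selection theorem [Ke, 18.1], we may choose $\Psi_\omega$ measurably. Put $\Psi(a)(\omega)=\Psi_\omega(a)$. By dominated convergence $\Psi$ is sequentially weak\*-continuous, and hence normal, since $C_1$ is separable. ∎

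**Lemma 2.4.** *If maps $\iota$ and $Q$ as in Lemma 2.3 exist, then $Z$ completely embeds in $\mathbf K$.*

*Proof.* By Fact A, there are finite rank maps $T_i:Z\to Z$ with $T_0=0$, $\|T_i\|_{cb}\le\lambda$ and $T_i\to I$ pointwise. Put $D_i=T_i-T_{i-1}$. Using a quasicentral approximate unit [Ar], choose finite rank positive contractions $0=e_0\le e_1\le\cdots$ on $H$, tending strongly to $1$, with $e_{n+1}e_n=e_n$ and
$$\big\|\,[(e_{n'}-e_n)^{1/2},\ \iota T_l(\cdot)]\,\big\|_{cb}\le2^{-n}\qquad(l\le n<n'). \tag{8}$$
For a finite or infinite sequence $\sigma=(n_1<n_2<\cdots)$ of positive integers and $z\in M_m(Z)$, define
$$H_j=\sum_{i=1}^je_{n_i}\,\iota D_i:Z\to\mathbf K,\qquad N_\sigma(z)=\sup_j\max\{\|H_jz\|,\|D_jz\|\},$$
where $j$ runs up to the length of $\sigma$.

*Step 1. For each infinite $\sigma$ there is a completely bounded $\kappa:Z\to\mathbf K$ with $N_\sigma(z)\le\|\kappa z\|$ for all $m$ and $z$.*

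Write $g_0=0$, $g_i=e_{n_i}$, $h_i=(g_i-g_{i-1})^{1/2}$ and $R_i=\iota(I-T_i)$. Put
$$k=\sum_{i\ge1}h_i^2R_{i-1},\qquad k_j=g_{j+1}R_j.$$
For $l<a\le b$, condition (8) shows that $\sum_{i=a}^bh_i^2R_{i-1}$ differs by at most $2^{3-a}$ in cb-norm from
$$(g_b-g_{a-1})R_l+\sum_{i=a}^bh_i\,\iota(T_l-T_{i-1})(\cdot)\,h_i.$$
Recall that $\|\sum h_ix_ih_i\|\le\sup\|x_i\|$. Taking $l$ large, we see that the series for $k$ converges pointwise in norm. Taking $l=0$, we see that $k:Z\to\mathbf K$ is completely bounded.

The sequences $(k_j)$ and $(D_j)$ are uniformly completely bounded and tend to $0$ pointwise. So they define completely bounded maps into $c_0(\mathbf K)$ and $(\bigoplus D_jZ)_{c_0}$, and both of these spaces completely embed in $\mathbf K$. Summation by parts gives
$$H_j=\sum_{i\le j}h_i^2R_{i-1}-g_jR_j=g_{j+1}\big(k-k_j-h_{j+2}^2k_{j+1}\big).$$
Hence a multiple of the direct sum of $k$, $(k_j)$ and $(D_j)$ serves as $\kappa$.

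*Step 2. A forest.* Suppose that $Z$ does not completely embed in $\mathbf K$, and let $\nu\in\mathbb N$. Call a sequence $t$ of finite length $N$ *$\nu$-terminal* if there are $m_t$, $z_t\in Ba(M_{m_t}(Z))$ and $f_t\in Ba(M_{m_t}(Z)^*)$ with
$$N_t(z_t)\le1/\nu,\qquad|f_t(T_Nz_t)|\ge1/2.$$
By Step 1, for every infinite $\sigma$ there is a matrix $z$ of norm one with $N_\sigma(z)\le1/\nu$. So $\sigma$ has a $\nu$-terminal initial segment. Therefore the sequences with no $\nu$-terminal proper initial segment form a tree $\mathcal T_\nu$, whose leaves are $\nu$-terminal. Consider the disjoint union of these trees.

For a leaf $t$ and a finite rank map $u:Z\to Z$, put $\Lambda_t(u)=f_t(uz_t)$. Since $Z^*$ is separable, (P1) lets us define $\Lambda_r$ for all nodes. Each $\Lambda_r$ extends to $Z^*\otimes Z^{**}$ by weak\* continuity in the second variable.

We apply Theorem 1.1. For a non-leaf $s\in\mathcal T_\nu$ of length $i-1$, with successors $r=(s,n)$, take
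$$G_s=H_{i-1}Z\oplus_\infty D_iZ\subset\mathbf K\oplus B,\qquad a_{s,t}=\nu\,(H_{i-1}z_t,D_iz_t),\qquad Q_r(a,b)=\frac{Q(a+e_n\iota b)}{2\|Q\|_{cb}}.$$
A normal completely bounded map is strong\*-continuous, so the $Q_r$ converge as required. Here
$$\delta_r=\frac{\nu\,(\Lambda_r-\Lambda_s)(QH_i)}{2\|Q\|_{cb}}.$$
So after pruning there is a constant $C$, independent of $\nu$, such that every branch $s_0\prec\dots\prec s_N=t$ of $\mathcal T_\nu$ satisfies
$$\sum_{i=1}^N|(\Lambda_{s_{i-1}}-\Lambda_{s_i})(QH_i)|\le C/\nu. \tag{9}$$

*Step 3. The contradiction.* Since $Q$ is normal, $Q(e_n\iota D_i)\to D_i$ pointwise weak\* as $n\to\infty$. By this and (P2), we may prune again so that, along every branch,
$$|(\Lambda_t-\Lambda_{s_{i-1}})(D_i)|<2^{-i-3},\qquad|\Lambda_{s_{i-1}}(D_i-Q(H_i-H_{i-1}))|<2^{-i-3}.$$
Then $f_t(T_Nz_t)=\sum_{i\le N}\Lambda_t(D_i)$ is within $1/4$ of
$$\sum_{i=1}^N\Lambda_{s_{i-1}}(Q(H_i-H_{i-1}))=\Lambda_t(QH_N)+\sum_{i=1}^N(\Lambda_{s_{i-1}}-\Lambda_{s_i})(QH_i).$$
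Now $|\Lambda_t(QH_N)|\le\|Q\|_{cb}\|H_Nz_t\|\le\|Q\|_{cb}/\nu$. By (9), we get $1/2\le1/4+(\|Q\|_{cb}+C)/\nu$. This is false for large $\nu$. ∎

*Proof of Theorem 2.1.* (a) ⇒ (b) is trivial. By duality, $Z^*$ is completely isomorphic to a completely complemented subspace of $C_1$ exactly when maps $\iota$ and $Q$ as in Lemma 2.3 exist. Subalgebras and unitizations of type I algebras are of type I, so Lemma 2.3 gives (b) ⇒ (c). If (c) holds, then $Z$ completely embeds in $\mathbf K$ by Lemma 2.4. The image is completely complemented, because $\mathbf K$ is separable and locally reflexive. ∎

Recall that $Z$ is of *finite matrix type* if there is a $C$ with the following property: for every finite-dimensional operator space $E$, there is an $n$ such that $\|U\|_{cb}\le C\|U\|_n$ for all $U:E\to Z$. It is conjectured in [OR, §4] that every separable space with the CSEP is of finite matrix type.

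**Corollary 2.5.** *A separable space with the CSEP which completely embeds in a type I $C^*$-algebra is of finite matrix type.*

*Proof.* Such a space $Z$ is locally reflexive, so it has the CSCP. By Theorem 2.1, we may assume that $Z$ is the range of a completely bounded projection $P$ on $\mathbf K$. The CSEP holds with a uniform constant [Ro1]. So there is a $\mu$ such that $P$ extends to every separable $Y\supset\mathbf K$, as a map into $Z$ of cb-norm at most $\mu$. We adapt the argument of [OR, Lemma 4.5].

Suppose the definition fails for the constant $C$ and the space $E$. We choose finite rank projections $p_j\uparrow1$ inductively. Given $p_j$, choose $U_j:E\to Z$ with $\|U_j\|_{cb}=1$ and $\|U_j\|_n<1/C$, where $n=\dim E\cdot\operatorname{rank}p_j$. The maps $p_jU_j$ and $p_j^\perp U_jp_j$ take values in copies of $M_n$. So they have cb-norm less than $1/C$, by Smith's lemma (a map $u$ into $M_n$ satisfies $\|u\|_{cb}=\|u\|_n$).

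Hence there is a finite rank projection $q_j\perp p_j$ such that $V_j=q_jU_jq_j$ satisfies $\|U_j-V_j\|_{cb}<3/C$. Choose $p_{j+1}\ge p_j+q_j$ with $\|p_{j+1}^\perp P(V_1+\dots+V_j)\|_{cb}<1/j$.

Let $V=\sum V_j:E\to B(H)$, and let $\tilde P$ extend $P$ to $\mathbf K+V(E)$ with $\|\tilde P\|_{cb}\le\mu$. The map $W_j=\sum_{i>j}V_i$ satisfies $\|W_j\|_n\le1/C$ for $n=\operatorname{rank}q_j$. By Smith's lemma again, $\|q_j(\tilde PW_j)q_j\|_{cb}\le\mu/C$. On the other hand,
$$q_j(\tilde PW_j)q_j=q_j(\tilde PV)q_j-q_jP(V_1+\dots+V_{j-1})q_j-q_j(PV_j)q_j .$$
The first two terms on the right tend to $0$. The last has cb-norm at least $1-3/C-3\|P\|_{cb}/C$, since $PU_j=U_j$. Therefore $C\le\mu+3+3\|P\|_{cb}$, and the definition holds for every larger constant. ∎

## Section 3. Spaces with the CSCP which do not embed in $\mathbf K$

In this section we show that the type I hypothesis cannot be removed.

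**Theorem 3.1.** *For each infinite $S\subset\mathbb N$ there is a subspace $Z_S$ of the CAR algebra with the following properties.*

(i) *$Z_S$ is completely complemented in a separable AF algebra, and is Banach isomorphic to $\mathbf K_0$.*

(ii) *For arbitrary operator spaces $X\subset Y$, all completely bounded maps $X\to Z_S$ have completely bounded (resp. bounded) extensions to $Y$ if and only if the same is true for $\mathbf K_0$.*

(iii) *$Z_S$ has the CSCP.*

(iv) *$Z_S$ does not completely embed in any type I $C^*$-algebra.*

(v) *If $Z_S$ completely embeds in $Z_T$, then $S\setminus T$ is finite.*

We first deduce the result announced in the Introduction.

*Proof of the Main Theorem.* One direction is Theorem 2.1. Suppose $A$ is not of type I. By Glimm's theorem, the CAR algebra is a quotient of a subalgebra of $A$ [Pe, §6.7]. By the Choi–Effros lifting theorem, the quotient map has a completely contractive right inverse. So $A$ contains the CAR algebra completely isometrically, and hence contains all the spaces $Z_S$. ∎

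Letting $S$ run through an almost disjoint family, we obtain continuum many mutually non-embeddable examples.

The proof of Theorem 3.1 needs three lemmas. The first is the obstruction. For $z\in X\otimes C$, let $\|z\|_\vee=\sup\{\|(I\otimes g)z\|:g\in Ba(C^*)\}$ be the injective Banach tensor norm.

**Lemma 3.2.** *Let $B$ and $C$ be $C^*$-algebras, with $B$ of type I. If $(z_j)$ is a bounded sequence in $B\otimes_{\min}C$ and $\|z_j\|_\vee\to0$, then $z_j\to0$ weakly.*

*Proof.* We may assume both algebras are unital. Let $\pi$ be a representation of $B\otimes_{\min}C$. The type I von Neumann algebra $\mathcal N=\pi(B\otimes1)''$ has an abelian projection $e$ with central support $1$. So the vectors $ae\xi$, with $a\in\mathcal N$, are total. It therefore suffices to show that $\|ea'\pi(z_j)ae\|\to0$ for $a,a'\in\mathcal N$.

The map $b\mapsto ea'\pi(b\otimes1)ae$ takes values in the commutative algebra $e\mathcal Ne$, which commutes with $\pi(1\otimes C)$. The only $C^*$-norm on $e\mathcal Ne\otimes C$ is $\|\cdot\|_\vee$. Hence $\|ea'\pi(z_j)ae\|\le\|a\|\|a'\|\|z_j\|_\vee$. ∎

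We write $\tau$ for the normalized trace, and "ucp" for unital completely positive. The next lemma is a standard concentration argument (cf. [HW]).

**Lemma 3.3.** *For every $\epsilon>0$ there is an integer $k$ such that, for every $n$, some isometry $V:\mathbb C^{n^2}\to\mathbb C^n\otimes\mathbb C^{kn}$ satisfies*
$$\|V^*(a\otimes1)V-\tau(a)1\|\le\epsilon\|a\|\qquad(a\in M_n).$$

*Proof.* Let $V$ be Haar distributed. Fix a self-adjoint contraction $a$ and a unit vector $\xi$. The function $\eta\mapsto\langle(a\otimes1)\eta,\eta\rangle$ is 2-Lipschitz on the sphere, with mean $\tau(a)$. By Lévy's inequality, its value at $V\xi$ differs from $\tau(a)$ by more than $\epsilon/8$ with probability at most $2\exp(-c\epsilon^2kn^2)$, where $c>0$ is absolute.

Take a $\frac14$-net of at most $9^{2n^2}$ unit vectors, and a $\frac12$-net of at most $5^{n^2}$ self-adjoint contractions. If $k$ is large, independently of $n$, some $V$ is good for all pairs from these nets. Passing to all unit vectors, then to all self-adjoint contractions, then to all contractions costs a factor $2$ each time. ∎

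Let $\omega_m$ be the vector state on $M_m\otimes M_m$ given by $\Omega_m=m^{-1/2}\sum e_i\otimes e_i$.

**Lemma 3.4.** *Given $\epsilon>0$ and $L\in\mathbb N$, there are powers of two $2\le n_0\le\dots\le n_L=m$, ucp maps $\Theta_i:M_{n_{i-1}}\to M_{n_i}$ for $1\le i\le L$, and $x\in M_{n_0}\otimes M_m$, such that $\|\Theta_i-\tau(\cdot)1\|\le\epsilon$ for all $i$ and*
$$\|x\|\le1,\qquad\|x\|_\vee\le\epsilon,\qquad\omega_m\big((\Theta_L\cdots\Theta_1\otimes I)x\big)\ge3/4.$$

*Proof.* Take $k$ from Lemma 3.3, and a power of two $n$ with $n^2\ge4k^{L+1}$. Put $n_{-1}=n$ and $n_i=n_{i-1}^2$. For $0\le i\le L$, let $\Theta_i$ be the map on $M_{n_{i-1}}$ given by Lemma 3.3. The composite $\Theta=\Theta_L\cdots\Theta_0$ has the form $\Theta(a)=\sum_{r=1}^RW_r^*aW_r$, where
$$R=\prod_{i=0}^Lkn_{i-1}=k^{L+1}m/n.$$
Let $p\in M_n\otimes M_m$ be the projection onto the span of the vectors $(W_r\otimes1)\Omega_m$, and let $q=(\tau\otimes I)p$. Then $\omega_m((\Theta\otimes I)p)=1$, while $\tau(q)\le R/(nm)\le1/4$.

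Put $x=(\Theta_0\otimes I)p-1\otimes q$. It is a difference of two positive contractions, so $\|x\|\le1$. It equals $((\Theta_0-\tau(\cdot)1)\otimes I)p$, so $\|x\|_\vee\le\epsilon$. The last quantity in the statement is $1-\tau(q)$. ∎

We now construct $Z_S$. Its main summand is modelled on a little Hölder space of functions on $[0,1]$, the values at different times being compared by ucp maps. The classical little Hölder spaces are isomorphic to $c_0$ [Ci].

*Proof of Theorem 3.1.*

*Step 1. An evolution of compact maps.* Put $M=32$. For $j=1,2,\dots$ in turn, apply Lemma 3.4 with
$$L=M^j,\qquad\epsilon=\epsilon_j=2^{-j}d_j^{-4},\qquad\text{where }d_j=m_1\cdots m_{j-1}.$$
This produces $n_{j,i}$, $m_j$, $\Theta_{j,i}$ and $x_j$, none of which depend on $S$. For $t\in[0,1]$, let
$$A_t=\bigotimes_{j\in S}M_{n_{j,\lfloor M^jt\rfloor}},$$
a copy of the CAR algebra. For $s\le t$, define the ucp map $\Phi_{t,s}=\bigotimes_{j\in S}\Xi_j:A_s\to A_t$. Here $\Xi_j$ is the composite of the $\Theta_{j,i}$ with $\lfloor M^js\rfloor<i\le\lfloor M^jt\rfloor$, an empty composite being the identity. Clearly $\Phi_{u,t}\Phi_{t,s}=\Phi_{u,s}$.

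Let $E_J$ be the trace-preserving conditional expectation onto the tensor factors with $j\le J$. We use the same symbol on direct sums of the algebras $A_t$. We claim that
$$\|\Phi_{t,s}-\Phi_{t,s}E_J\|_m\le2^{-J}\qquad\text{if }t-s\ge M^{-J}\text{ and }m\le d_{J+1}. \tag{10}$$
Indeed, let $j>J$. If $j\notin S$, then $E_j=E_{j-1}$. If $j\in S$, then $\Xi_j$ is a non-empty composite, so $\|\Xi_j-\tau(\cdot)1\|\le\epsilon_j$. Moreover,
$$\Phi_{t,s}(E_j-E_{j-1})=\Big(\bigotimes_{i\in S,\ i<j}\Xi_i\otimes(\Xi_j-\tau(\cdot)1)\Big)E_j .$$
The earlier factors form a matrix algebra of size at most $d_j$. So the $m$-th amplification of this map has norm at most $(md_j)^2\epsilon_j\le2^{-j}$. Summing over $j>J$ proves (10). In particular, $\Phi_{t,s}$ is compact for $s<t$.

*Step 2. The space and its projection.* For $l\ge0$, let $\Gamma_l=[0,1]\cap M^{-l}\mathbb Z$ and $F_l=(\bigoplus_{t\in\Gamma_l}A_t)_\infty$. Let $F=(\bigoplus_lF_l)_{c_0}$. Write $h=M^{-l}$, and let $[s]$ be the largest point of $\Gamma_l$ not exceeding $s$. Define complete contractions $\phi_l:F_{l+1}\to F_l$, $\psi_l:F_l\to F_{l+1}$ and $\sigma_l:F_l\to F_l$ by
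$$(\phi_lf)(t)=\frac1M\sum_{i=1}^M\Phi_{t,t-ih/M}\,f(t-ih/M),$$
$$(\psi_lf)(s)=\Phi_{s,[s]}f([s]),\qquad(\sigma_lf)(t)=\Phi_{t,t-h}f(t-h).$$
Terms at negative times are zero. Each $\phi_l$ is compact, and
$$\phi_l\psi_l=\sigma_l,\qquad\|\phi_l\sigma_{l+1}-\phi_l\|_{cb}\le2/M=1/16. \tag{11}$$
The inequality holds because $\sigma_{l+1}$ merely shifts the index in the average.

Define $\partial:F\to F$ by $(\partial f)_l=f_l-2\phi_lf_{l+1}$, and put
$$W_S=\ker\partial,\qquad Z_S=W_S\oplus_\infty\mathbf K_0 .$$
Thus $Z_S$ lies in the AF algebra $F\oplus\mathbf K_0$, which embeds in the CAR algebra.

Given $g\in F$, put $u_0=g_0$, $u_{l+1}=g_{l+1}+\frac12\psi_lu_l$ and $(\rho g)_l=g_l-\sigma_lu_l$. The map $g\mapsto u$ acts on $F$ with cb-norm at most $2$, so $\|\rho\|_{cb}\le3$. By (11),
$$(\partial\rho g)_l=g_l+2\phi_l(\sigma_{l+1}-I)u_{l+1}, \tag{12}$$
and hence $\|\partial\rho-I\|_{cb}\le1/4$. So $R=\rho(\partial\rho)^{-1}$ is a right inverse of $\partial$ with $\|R\|_{cb}\le4$. Therefore $P=I-R\partial$ is a projection of $F$ onto $W_S$, with $\|P\|_{cb}\le13$.

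*Step 3. Proof of (i)–(iii).* Let $\Pi$ be the conditional expectation on $F$ which acts as $E_{l+8}$ on $F_l$. Its range is a $c_0$-sum of matrix algebras, and so is completely isometric to a completely complemented subspace of $\mathbf K_0$. Since $(I-E_J)\phi_lE_J=0$, (10) gives
$$\|2(I-E_{l+8})\phi_l\|\le2^{-l-6}. \tag{13}$$
Hence $\|w-P\Pi w\|\le\frac{13}{64}\|w\|$ for $w\in W_S$. So $P\Pi$ is invertible on $W_S$, and $W_S$ is Banach isomorphic to a complemented subspace of $\mathbf K_0$. Since $\mathbf K_0$ is isomorphic to $c_0(\mathbf K_0)$, Pełczyński's decomposition method gives (i).

In (ii), one direction holds because $\mathbf K_0$ is a summand of $Z_S$. For the other, let $T=(T_l):X\to W_S$ be completely bounded. By Fact A, $T_l$ extends to $U_l:Y\to F_l^{**}$ with the same cb-norm. Since $\phi_l$ is compact, $\phi_l^{**}$ takes values in $F_l$. Put
$$V_l=2(I-E_{l+8})\phi_l^{**}U_{l+1}:Y\to F_l .$$
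These maps are uniformly completely bounded, and $\|V_l\|\to0$ by (13). So $V=(V_l):Y\to F$ is a completely bounded extension of $(I-\Pi)T$. By hypothesis, $\Pi T$ has a completely bounded (resp. bounded) extension $V':Y\to\Pi F$. Then $P(V+V')$ extends $T$.

By (i) and Fact A, $Z_S$ is locally reflexive and $Z_S^{**}$ is isomorphically injective. Thus (iii) follows from (ii) and Fact B.

*Step 4. Proof of (iv).* For $a\in A_0$, let $g\in F$ have $g_0(0)=a$ as its only non-zero entry. With $u$ as in Step 2, put $f=(\sigma_lu_l)_l=g-\rho g$. The map $a\mapsto u_l$ has cb-norm at most $2^{-l}$, so $a\mapsto f$ is a complete contraction. Also $f_0(1)=\Phi_{1,0}a$. Since $\partial g=g$, (11) and (12) show that $a\mapsto\partial f$ has cb-norm at most $1/16$.

Define $\alpha:A_0\to W_S$ by $\alpha a=Pf=f-R\partial f$, and $\beta:W_S\to A_1$ by $\beta w=w_0(1)$. Then
$$\|\alpha\|_{cb}\le2,\qquad\|\beta\alpha-\Phi_{1,0}\|_{cb}\le1/4 .$$

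Let $C=\bigotimes_{j\in S}M_{m_j}$, and let $\omega=\bigotimes_{j\in S}\omega_{m_j}$, a state on $A_1\otimes_{\min}C$. For $j\in S$, place $x_j$ in the $j$-th factors of $A_0\otimes C$, and put $z_j=(\alpha\otimes I)x_j\in W_S\otimes M_{m_j}$. By Lemma 3.4,
$$\|z_j\|\le2,\qquad\|z_j\|_\vee\le2\epsilon_j,\qquad|\omega((\beta\otimes I)z_j)|\ge1/2. \tag{14}$$
So no subsequence of $(z_j)$ is weakly null in $W_S\otimes_{\min}C$. A complete embedding of $W_S$ in $B$ induces an isomorphic embedding of $W_S\otimes_{\min}C$ in $B\otimes_{\min}C$. By Lemma 3.2, $B$ cannot be of type I.

*Step 5. Proof of (v).* Suppose $S\setminus T$ is infinite, and let $v:W_S\to W_T\oplus\mathbf K_0$ be a complete contraction. By (14), it suffices to show that $(v\otimes I)z_j\to0$ weakly along $j\in S\setminus T$. For the component in $\mathbf K_0$, this is Lemma 3.2.

The other component is a bounded sequence in $(\bigoplus_lF_l\otimes_{\min}C)_{c_0}$, where $F_l$, $\phi_l$ and $E_J$ now refer to $T$. So it is enough to show that its coordinates $w_{j,l}\in M_{m_j}(F_l)$ tend to $0$ in norm for each fixed $l$. We have $w_{j,l}=2\phi_lw_{j,l+1}$. For $j>l$, (10) gives
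$$\|w_{j,l}\|\le2\|E_jw_{j,l+1}\|+2^{2-j}.$$
Since $j\notin T$, we have $E_j=E_{j-1}$. Its range is a direct sum of matrix algebras of size at most $d_j$. Hence $\|E_jw_{j,l+1}\|\le d_j^2\|w_{j,l+1}\|_\vee\le2d_j^2\epsilon_j\to0$. ∎

**Remark.** The space $Z_S^*$ is a separable dual, and is completely complemented in the predual of an injective von Neumann algebra. By Theorem 2.1, it is not completely isomorphic to a completely complemented subspace of $C_1$. So the analogue of the Lewis–Stegall theorem also fails outside type I.

We close with two questions which our results leave open. By Corollary 2.5, a positive answer to the first would prove the conjecture of [OR] in full.

**Problem 3.1.** *Does every separable space with the CSEP completely embed in a type I $C^*$-algebra?*

**Problem 3.2.** *Is every space with the CSCP Banach isomorphic to a subspace of $\mathbf K$?*
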